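\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{ex}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Var}{Var}

\title{Total Variation Universality for Descent Sets and\\ Consecutive Patterns on Conjugacy Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
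\maketitle

\begin{abstract}
Given an element of the colored permutation group $\Sym_{n,r}=\mathbb{Z}_r\wr\Sym_n$, record the relative order of every pair of letters at distance at most $w$. We prove that the distributions of this entire record on the group and on a conjugacy class with $m$ cycles of length $1$ are within total variation distance $O(w^2(n^{-1/4}\log^2n+mn^{-3/4}))$. Nothing is assumed about the other cycles. Thus, when this bound tends to zero, every distributional limit theorem for a function of the descent set or of the consecutive patterns passes from the group to the class. We also show that on every conjugacy class the descent set is asymptotically that of an explicit shuffled multiset, and we determine exactly when it is asymptotically that of a uniform group element. For $\Sym_n$ the condition is $m=o(n^{3/4})$. For the hyperoctahedral group a second threshold appears at $n^{5/6}$.
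\end{abstract}

\section{Introduction}

Descents, peaks and runs are read from the one-line notation of a permutation, while its conjugacy class is read from the cycle notation. A recurring discovery is that the second has little influence on the first. Fulman \cite{Ful} showed that the $k$th moment of the number of descents is the same on $\Sym_n$ as on any class whose cycles are longer than $2k$, and deduced a central limit theorem. Hamaker and Rhoades \cite{HR} proved that moments of bounded-degree statistics depend only on the short cycles. Campion Loth, Levet, Liu, Sundaram, and Yin \cite{CLLSY} carried this theory to classes without short cycles in the colored permutation groups $\Sym_{n,r}$. They obtained a central limit theorem for descents on such classes of the hyperoctahedral group $B_n$.

These results treat one statistic at a time, through its moments. They leave open the underlying question: can \emph{any} function of the descent set, or of the sequence of consecutive patterns, distinguish a conjugacy class from the whole group? We show that none can, unless the class has many fixed points. For descent sets we find exactly how many are needed. To our knowledge, the results are new already for $\Sym_n$.

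\medskip
\noindent\textbf{Main Results.} An element $\sigma\in\Sym_{n,r}$ is a word whose $i$th letter has a value $\omega(i)\in[n]$ and a color $\kappa(i)\in\mathbb{Z}_r$, where $\omega\in\Sym_n$. Letters are compared first by color and then by value, and the direction may depend on the color. To express this, divide $[0,1]$ into intervals $I_c$ of length $1/r$, indexed by the colors in any order. Fix affine bijections $\varphi_c:[0,1]\to I_c$, and let $\varepsilon_c=\pm1$ be the sign of the slope of $\varphi_c$. The \emph{height} of the $i$th letter is
\[
H_i=\varphi_{\kappa(i)}\left(\frac{\omega(i)-1/2}{n}\right).
\]
The \emph{local order} $L_w(\sigma)$ consists of the outcomes of all comparisons $H_i>H_j$ with $0<j-i\le w$, together with the colors of the first and last letters. It determines the pattern of every $w+1$ consecutive letters.

Throughout, $\sigma$ is a uniform element of a conjugacy class $\cC$ of $\Sym_{n,r}$, and $\pi$ is a uniform element of $\Sym_{n,r}$. A \emph{fixed point} is a cycle of length $1$, of any color. We write $m_c$ for the number of fixed points of color $c$ in $\cC$, and $m=\sum_cm_c$.

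\begin{theorem}\label{thm:main}
For each $r\ge1$ there is a constant $C$ such that for all $n\ge2$, all $w\ge1$, and every conjugacy class of $\Sym_{n,r}$,
\[
\tv\bigl(L_w(\sigma),L_w(\pi)\bigr)\le Cw^2\left(\frac{\log^2n}{n^{1/4}}+\frac{m}{n^{3/4}}\right).
\]
\end{theorem}

For example, a random fixed-point-free involution can be coupled with a uniform permutation so that, with probability tending to $1$, they show the same pattern in \emph{every} window of length $n^{1/9}$ simultaneously. The same holds for a random product of disjoint $3$-cycles covering $[n]$. The theorem applies to arbitrary functions of $L_w$, with no bound on their degree and no assumption on their limit law. Examples are the longest monotone run, the major index modulo any integer, and the set of occurrences of a consecutive pattern of growing length.

When fixed points are plentiful, we can still describe the descent set. Fix $h_0\in\{0,1/r,\ldots,1\}$, put $H_0=h_0$, and let
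\[
\Des(\sigma)=\{i\in\{0,\ldots,n-1\}: H_i>H_{i+1}\}.
\]
This includes the Coxeter descent sets of $\Sym_n$ and $B_n$; see Example~\ref{ex:AB}. Form a random word $Y$ as follows. Take $m_c$ copies of the midpoint of $I_c$ for each $c$, add $n-m$ independent uniform points of $[0,1]$, and arrange these numbers in uniformly random order. Define $\Des(Y)$ as above, where two adjacent copies of the midpoint of $I_c$ form a descent exactly when $\varepsilon_c=-1$.

\begin{theorem}\label{thm:all}
For each $r\ge1$ there is a constant $C$ such that for all $n\ge2$ and every conjugacy class of $\Sym_{n,r}$,
\[
\tv\bigl(\Des(\sigma),\Des(Y)\bigr)\le Cn^{-1/9}\log^2n.
\]
\end{theorem}

So the law of the whole descent set depends asymptotically on the fixed points alone. Our last theorem says when even these cannot be seen.

\begin{theorem}\label{thm:threshold}
Fix $r$ and choose a conjugacy class of $\Sym_{n,r}$ for each $n$. Put
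\[
\Delta=\sum_c\varepsilon_cm_c^2,\qquad x_n=\frac{|\Delta|}{n^{3/2}}+\frac{m^3}{n^{5/2}}.
\]
Then $\tv(\Des(\sigma),\Des(\pi))\to0$ if and only if $x_n\to0$. If $x_n\to\infty$, this distance tends to $1$. Moreover, for $r=1$ and any fixed $w\ge1$, we have $\tv(L_w(\sigma),L_w(\pi))\to0$ if and only if $m=o(n^{3/4})$.
\end{theorem}

In $B_n$, the quantity $\Delta$ is the expression $\Delta^2(\lambda,\mu)$ that appears in the mean number of descents in \cite{CLLSY}. A class with $n^{4/5}$ positive fixed points and no negative ones is detected by its descent set with probability tending to $1$. A class with equally many, $n^{4/5}$, of each sign is not detected at all.

The proof of Theorem~\ref{thm:main} uses neither characters nor generating functions. We round the heights to $O(w)$ levels. Conjugation by permutations of long blocks shows that the rounded word, with ties broken at random, has almost the right local order. Conjugation by permutations of small sets of tied positions shows that $\sigma$ itself breaks the ties at random, apart from a few defects. A second moment argument shows that the defects cannot be detected.

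\medskip
\noindent\textbf{Related Work.} Gessel and Reutenauer \cite{GR} expressed the number of permutations with given cycle type and descent set as an inner product of a higher Lie character and a ribbon character. Reiner \cite{Rei} and Poirier \cite{Poi} gave signed and colored versions. Elizalde and Troyka \cite{ET} proved that for most sets $D$, about a $1/n$ fraction of the permutations with descent set $D$ are $n$-cycles. Adin, Roichman, and Tsilevich \cite{ART} showed that higher Lie characters are asymptotically proportional to the regular character for several families of classes, such as those with $k=o(j)$ cycles of length $j$. Through \cite{GR}, this controls the descent set on those classes. These are the closest earlier results on the whole descent set. Proportionality to the regular character fails for fixed-point-free involutions, and it does not address comparisons at distance greater than $1$.

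For particular statistics, much is known on general classes of $\Sym_n$. Central limit theorems were proved for descents by Kim and Lee \cite{KL}, for peaks by Fulman, Kim, and Lee \cite{FKL}, and for pattern counts by F\'eray and Kammoun \cite{FK} and Dubach \cite{Dub}. Kammoun \cite{Kam1,Kam2} studied finite-dimensional marginals of the descent process and transferred limit theorems to classes with few cycles. Liu and Yin \cite{LY} treated descents and the flag major index on colored classes without short cycles.

Several of our tools have precedents. Reversing one comparison by conjugating with a transposition is used for first moments in \cite[Section 4]{CLLSY}, and Lemma~\ref{lem:expose} is a substitute, valid on all classes, for the formula for partial permutations in \cite[Section 3]{CLLSY}. Dubach \cite{Dub} also studies conjugacy classes by cutting the diagram of a permutation into boxes. Bounding a likelihood ratio through the overlap of two independent hidden sets is standard in hypothesis testing; see \cite{ABDL}.

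\medskip
\noindent\textbf{Outline of Paper.} Section~\ref{sec:prelim} collects estimates for random elements of a class. Theorems~\ref{thm:main}, \ref{thm:all}, and \ref{thm:threshold} are proved in Sections~\ref{sec:local}, \ref{sec:des}, and \ref{sec:threshold}, respectively. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Constants implied by $O(\cdot)$ and $\lesssim$ depend only on $r$. Logarithms are natural, and $p=m/n$. We often use that applying the same map, or the same Markov kernel, to two distributions does not increase their total variation distance.

\subsection{Colored permutations and their local order}

Write $\sigma=(\omega,\kappa)$. The color of a cycle of $\omega$ is the sum of $\kappa$ over the cycle. Two elements are conjugate exactly when they have equally many cycles of each length and color. Conjugation by an uncolored permutation $g\in\Sym_n$ is given by
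\[
g\sigma g^{-1}=(g\omega g^{-1},\kappa\circ g^{-1}).
\]
It moves the letter in position $u$ to position $g(u)$, keeps its color, and changes its value to $g(\omega(u))$.

\begin{ex}\label{ex:AB}
For $r=1$, the choices $\varphi_0(x)=x$ and $h_0=0$ give the usual descent set. For $r=2$, the choices $\varphi_0(x)=(1+x)/2$, $\varphi_1(x)=(1-x)/2$, and $h_0=1/2$ give the order $-n<\cdots<-1<0<1<\cdots<n$ and the Coxeter descent set of $B_n$.
\end{ex}

We also apply $L_w$ to words with letters in $[0,1]$, where a letter in $I_c$ has color $c$. Let $V=(V_1,\ldots,V_n)$ have independent uniform letters. We may write $V_i=\varphi_{\kappa(i)}(U_i)$ with all the $\kappa(i)$ and $U_i$ independent and uniform. Replacing the $U_i$ by their ranks shows that $L_w(V)$ and $L_w(\pi)$ have the same distribution. Note also that $\Des$ is a function of $L_1$.

\subsection{Random elements of a conjugacy class}

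Fix $(\omega_0,\kappa_0)\in\cC$. Conjugating it by a uniform element of $\Sym_{n,r}$ gives the representation
\begin{equation}\label{eq:rep}
\omega=g\omega_0g^{-1},\qquad \kappa(g(v))=\kappa_0(v)+\xi(\omega_0(v))-\xi(v),
\end{equation}
where $g\in\Sym_n$ and $\xi\in\mathbb{Z}_r^n$ are independent and uniform. In particular,
\begin{equation}\label{eq:one}
\Pr[\omega(u)=v,\ \kappa(u)=c]=\frac{1-p}{r(n-1)}\qquad(u\ne v).
\end{equation}
Suppose $n\ge5$ and $g^{-1}$ has been revealed on a set of at most three points that does not contain $u$. Then
\begin{equation}\label{eq:cond}
\Pr[\omega(u)=v\mid\text{revealed values}]\le\frac1{n-4}\qquad(u\ne v),
\end{equation}
because once $g^{-1}(v)$ is also revealed, only one value of $g^{-1}(u)$ works.

\begin{lemma}\label{lem:conc}
Suppose that $|f(\sigma_1)-f(\sigma_2)|$ is at most three times the number of positions in which the letters of $\sigma_1$ and $\sigma_2$ differ. Then $\Var f(\sigma)=O(n)$. Moreover, there is a constant $C_0=C_0(r)\ge1$ with the following property. Put
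\[
\delta=C_0\bigl(m+\sqrt{n\log n}\bigr)/n.
\]
With probability at least $1-1/n$, all intervals $J,J'\subseteq[n]$ and all colors $c$ satisfy
\begin{equation}\label{eq:disc}
\left|\#\{i\in J:\omega(i)\in J',\ \kappa(i)=c\}-\frac{|J||J'|}{rn}\right|\le\delta n.
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{eq:rep}, exchanging two values of $g$ changes at most four letters, and changing one value of $\xi$ changes at most two. Hence the martingale for $f$ that reveals $g$ and $\xi$ one value at a time has $2n$ bounded increments. This gives the variance bound. The count in \eqref{eq:disc} is such a function $f$, and by \eqref{eq:one} its mean is $|J||J'|/(rn)+O(m+1)$. Apply the Azuma--Hoeffding inequality and a union bound over the at most $rn^4$ triples $(J,J',c)$.
\end{proof}

The next lemma uses only invariance under a subgroup, so it remains available after conditioning.

\begin{lemma}\label{lem:expose}
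Let $W\subseteq[n]$, and divide $[n]\setminus W$ into parts of size at least $s$. Let $\Gamma$ be the group of permutations that fix $W$ pointwise and preserve each part. Let $\omega$ be a random permutation with at most $m$ fixed points whose distribution is invariant under conjugation by $\Gamma$. Let $A=A_1\sqcup A_2\sqcup A_3\subseteq[n]\setminus W$, where $|A|+|W|\le a\le s/4$. Let $\mathcal{E}$ be the event that
\begin{itemize}
\item the points of $A_1$ are fixed by $\omega$,
\item the points of $A_2$ are not fixed and are mapped into $A\cup W$, and
\item the points of $A_3$ are mapped outside $A\cup W$.
\end{itemize}
Then the following hold.
\begin{enumerate}
\item[(a)] $\Pr[\mathcal{E}]\le(2m/s)^{|A_1|}(8a/s)^{|A_2|/2}$.
\item[(b)] Let $u\in A_3$. Given $\mathcal{E}$ and the values of $\omega$ on any subset of $A\setminus\{u\}$, each value of $\omega(u)$ has probability at most $2/s$.
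\end{enumerate}
\end{lemma}

\begin{proof}
Put $j=|A_2|$, and fix a possible restriction $K:A_2\to A\cup W$ of $\omega$. Its graph consists of paths and of $t\le j/2$ cycles, and it avoids $A_1$. By invariance, it suffices to treat $\omega=\gamma^{-1}\omega_1\gamma$, where $\omega_1$ is fixed and $\gamma\in\Gamma$ is uniform. We need $\gamma(u)$ to be a fixed point of $\omega_1$ for $u\in A_1$, and we need $\gamma(u)=\omega_1^{-1}(\gamma(K(u)))$ for $u\in A_2$.

Reveal $\gamma$ on $A_1$, and then backwards along each path from its end and along each cycle from any of its points. Each new value at a point outside $W$ is uniform on a set of size at least $s/2$, and $j-t$ of the values on $A_2$ are forced. So the probability is at most $(2m/s)^{|A_1|}(2/s)^{j-t}$. A map $K$ with $t$ cycles is determined by one point on each cycle and the images of the other $j-t$ points. Thus there are at most $\binom jta^{j-t}$ such maps. Part (a) follows from
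\[
\sum_{t\le j/2}\binom jt(2a/s)^{j-t}\le2^j(2a/s)^{j/2}.
\]

For (b), the conditioning is invariant under the subgroup of $\Gamma$ that fixes $A$ and the revealed images pointwise. Under this subgroup, each possible value of $\omega(u)$ has an orbit of size at least $s-2a\ge s/2$.
\end{proof}

\section{Local order on classes with few fixed points}\label{sec:local}

This section proves Theorem~\ref{thm:main}. Put
\[
\theta=w^2\left(\frac{\log^2n}{n^{1/4}}+\frac m{n^{3/4}}\right),\qquad N=20w,\qquad \ell=\lceil2\log n\rceil,\qquad d=w\ell.
\]
We may assume that $\theta$ is smaller than a suitable constant depending on $r$, since otherwise there is nothing to prove. Then $n$ is large. Expanding $\theta^2$ gives the bounds
\begin{equation}\label{eq:small}
w^4\ell^2\delta\lesssim\theta^2,\qquad w^4\ell^2p\lesssim\theta^2,\qquad w^4\ell^4/\sqrt n\lesssim\theta^2,
\end{equation}
which we use throughout. In particular, $w^2\ell^2\lesssim\theta n^{1/4}$.

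\subsection{Blocks, cells, and clusters}

Divide $[n]$ into $N$ intervals, called \emph{blocks}, whose sizes differ by at most $1$. For a block $B$, let $\bar B=\bigcup_{j\in B}[(j-1)/n,j/n]$. The $rN$ intervals $\varphi_c(\bar B)$ tile $[0,1]$, and we call them \emph{cells}. Let $X_i$ be the cell that contains $H_i$, and write $X=(X_1,\ldots,X_n)$.

\begin{definition}
Join positions $i$ and $j$ if $0<|i-j|\le w$ and $X_i=X_j$. The connected components are the \emph{clusters}. A cluster is \emph{interior} if it lies in one block, and is a \emph{border} cluster otherwise.
\end{definition}

The local order $L_w(\sigma)$ is determined by $X$ and the order of the heights on each cluster. If $g\in\Sym_n$ preserves every block, then conjugation by $g$ keeps each letter in its cell, so
\begin{equation}\label{eq:equiv}
X_{g(i)}(g\sigma g^{-1})=X_i(\sigma).
\end{equation}
For a block $B$ and a cell $x$, call $\{i\in B:X_i=x\}$ a \emph{part}. Let $\Gamma_X$ be the group of permutations that preserve every part. By \eqref{eq:equiv}, the conditional distribution of $\sigma$ given $X$ is invariant under conjugation by $\Gamma_X$.

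Call $X$ \emph{good} if every cluster has fewer than $\ell$ elements and
\begin{equation}\label{eq:good}
\bigl|\#\{i\in J:X_i=x\}-|J||x|\bigr|\le\delta n
\end{equation}
for every interval $J\subseteq[n]$ and every cell $x$. Here $|x|$ is the length of $x$.

\begin{lemma}\label{lem:good}
The word $X$ is good with probability $1-O(1/n)$. The expected sum of $|T|^2$, over clusters $T$ of size at most $\ell$ that contain at least two fixed points, is $O(wm^2/n)$.
\end{lemma}

\begin{proof}
Condition \eqref{eq:good} is a case of \eqref{eq:disc}. Let $A$ be a set of $t\le\ell$ positions, let $A_0\subseteq A$, and let $B$ be a block. Apply Lemma~\ref{lem:expose} with $W=\emptyset$, $s=n$, and $a=\ell$, and sum over the decompositions of $A$ with $A_0\subseteq A_1$. Since $2p+\sqrt{8\ell/n}+2|B|/n\le5/N=1/(4w)$, we get
\begin{equation}\label{eq:chain}
\Pr[\omega(A)\subseteq B\text{ and $\omega$ fixes each point of }A_0]\le(2p)^{|A_0|}(4w)^{-(t-|A_0|)}.
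\end{equation}
The first $t$ elements of a cluster form an increasing sequence with gaps at most $w$, and they are all mapped into one block. There are at most $nw^{t-1}$ such sequences. Hence a cluster of size at least $\ell$ exists with probability at most $Nnw^{\ell-1}(4w)^{-\ell}=20n4^{-\ell}=O(1/n)$.

If a cluster contains a fixed point, then that point determines $B$. So the expected sum is at most
\[
\sum_{t=2}^{\ell}t^2\cdot nw^{t-1}\binom t2(2p)^2(4w)^{-(t-2)}\lesssim wnp^2.\qedhere
\]
\end{proof}

Let $\partial$ consist of the first $d$ and the last $d$ positions of each block, and put $W=\partial\cup\omega(\partial)$. Then $|W|\le4Nd\lesssim\theta n^{1/4}$. Suppose that $X$ is good. Each cluster has diameter less than $d$, so border clusters lie in $\partial$. There are at most $Nw$ border clusters, because each contains one of the last $w$ positions of a block. Finally, $|B||x|\ge n/(4rN^2)$ and $N^2\delta\lesssim\theta^2$. So by \eqref{eq:good}, every part has at least
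\[
s=\frac n{8rN^2}
\]
elements outside $W$.

\subsection{Breaking ties at random}

Given $\sigma$, choose $Z_i$ uniformly from the cell $X_i$, independently for each $i$. Then $L_w(Z)$ is obtained from $X$ by giving the clusters independent uniform orders.

\begin{proposition}\label{prop:Z}
We have $\tv(L_w(Z),L_w(V))\lesssim\theta^2$.
\end{proposition}

\begin{proof}
For a block $B$, let $F_B(y)=\#\{i\in B:Z_i\le y\}/|B|$, and put $R_i=F_B(Z_i)$ for $i\in B$. By \eqref{eq:equiv}, the distribution of $Z$ is invariant under all permutations of positions that preserve the blocks. Hence the restrictions of $R$ to the blocks are independent uniform arrangements of $\{1/|B|,\ldots,|B|/|B|\}$. In particular, the distribution of $R$ does not depend on $\cC$.

Suppose that \eqref{eq:disc} holds. If $y$ is an endpoint of a cell, then $\E[F_B(y)\mid\sigma]$ is the proportion of $i\in B$ with $H_i<y$. Summing \eqref{eq:disc} over the colors shows that this is $y+O(N\delta)$. The conditional expectation is linear on each cell, so the same estimate holds for all $y\in[0,1]$. Apply Hoeffding's inequality at the points $y=j/n$, and use that $F_B$ is monotone. We find that with probability $1-O(1/n)$,
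\[
|F_B(y)-y|\le\delta'\quad\text{for all $B$ and $y$},
\]
where $\delta'$ is a constant multiple of $N\delta$. In that case $|R_i-Z_i|\le\delta'$ for all $i$.

Within a block, $R$ and $Z$ have the same order. So $L_w(Z)=L_w(R)$ unless one of two things happens. The first is that $|R_i-R_j|\le2\delta'$ for one of the at most $Nw^2$ pairs in different blocks with $0<j-i\le w$. The second is that $R_1$ or $R_n$ lies within $\delta'$ of a multiple of $1/r$. Each of these $O(Nw^2)$ events has probability $O(\delta'+N/n)=O(N\delta)$. Therefore
\[
\tv(L_w(Z),L_w(R))\lesssim w^4\delta\lesssim\theta^2.
\]
The same argument applies to $V$, whose normalized ranks within blocks are distributed as $R$.
\end{proof}

It remains to show that, given $X$, the orders that $\sigma$ puts on the clusters are close to independent and uniform. Let $\alpha(\sigma)$ be the tuple of orders on the interior clusters, and let $\beta(\sigma)$ be the tuple of orders on the border clusters. Let $\alpha^\circ$ and $\beta^\circ$ be tuples of orders on the same clusters which, given $\sigma$, are independent and uniform.

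\subsection{Border clusters}

There are few border clusters, so a direct coupling suffices.

\begin{lemma}\label{lem:border}
We have $\tv\bigl((X,\beta(\sigma)),(X,\beta^\circ)\bigr)\lesssim\theta^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:one}, the set $\omega(\partial)$ meets $\partial$ with probability at most $|\partial|(p+|\partial|/(n-1))\lesssim\theta^2$. Let $\gamma$ be a uniform element of the pointwise stabilizer of $\partial$ in $\Gamma_X$. Then $\gamma\sigma\gamma^{-1}$ is distributed as $\sigma$ and has the same word $X$. It therefore suffices to fix $\sigma$ with $X$ good and $\omega(\partial)\cap\partial=\emptyset$, and to show that $\beta(\gamma\sigma\gamma^{-1})$ is within $O(\theta^2)$ of uniform.

The new value at a position $u$ of a border cluster is $\gamma(\omega(u))$. These values, at most $Nw\ell$ in number, are drawn without replacement from the sets $S\setminus\partial$, where $S$ is the part that contains $\omega(u)$. Replacing them by independent draws costs at most $(Nw\ell)^2/s\lesssim w^6\ell^2/n\lesssim\theta^2$.

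Let $S$ be a part in the block $B$. By \eqref{eq:good} and $|\partial|\le\delta n$, the proportion of $S\setminus\partial$ in an interval $J\subseteq B$ is $|J|/|B|+O(N^2\delta)$. Rescale $B$ to $[0,1]$. The quantile coupling then puts the draws within $O(N^2\delta)$ of independent uniform points of $[0,1]$. The letters of one cluster have the same color and have values in the same block. Hence their order is determined by the order of the uniform points, unless two of these points are within $O(N^2\delta)$ of each other. There are at most $Nw\ell^2$ pairs to consider, so this has probability $O(N^3w\ell^2\delta)=O(\theta^2)$.
\end{proof}

\subsection{Interior clusters}

Let $G\subseteq\Gamma_X$ be the product of the symmetric groups of the interior clusters. Given $\sigma$, choose $g=(g_T)_T\in G$ uniformly and put $\sigma^*=g\sigma g^{-1}$. Then $\sigma^*$ is distributed as $\sigma$ and has the same word $X$. If $X$ is good, then $g$ moves each point by at most $d$. So $\sigma^*$ arises by shuffling the letters in each interior cluster and changing each value by at most $d$. The change of values matters only for the following pairs.

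\begin{definition}
Distinct positions $u,u'$ in the same cluster form a \emph{near tie} if $|\omega(u)-\omega(u')|\le2d$. Let $Q(\sigma)$ be the set of positions that belong to a near tie. Let $\cD(\sigma)$ be the family of interior clusters that meet $Q(\sigma)\cup\omega(Q(\sigma))$.
\end{definition}

Put $M=\theta\sqrt n/w^2$, and note that $M\ge n^{1/4}$. Let $\cG$ be the event that $X$ is good,
\[
Q(\sigma)\cap W=\emptyset,\qquad\text{and}\qquad\sum_{T\in\cD(\sigma)}|T|^2\le M.
\]

\begin{lemma}\label{lem:G}
We have $\Pr[\cG]\ge1-O(\theta)$.
\end{lemma}

\begin{proof}
For distinct $u$ and $u'$, we have
\begin{equation}\label{eq:pair}
\Pr[\omega(u)\ne u,\ |\omega(u)-\omega(u')|\le2d]\lesssim d/n.
\end{equation}
Indeed, $\omega(u')=u$ has probability at most $1/(n-1)$, and otherwise we can reveal $\omega(u')$ and apply \eqref{eq:cond}.

We work on the event that $X$ is good, so that the positions of a near tie are at distance at most $d$. By \eqref{eq:pair}, the expected number of near ties that contain a non-fixed point is $O(d^2)$. Each of these contributes at most three clusters to $\cD(\sigma)$. A near tie of two fixed points contributes at most its own cluster. By Lemma~\ref{lem:good},
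\[
\E\Bigl[\mathbf{1}_{X\text{ good}}\sum_{T\in\cD(\sigma)}|T|^2\Bigr]\lesssim d^2\ell^2+\frac{wm^2}n\lesssim\frac{\theta^2\sqrt n}{w^2}=\theta M.
\]
Markov's inequality now handles the last condition in $\cG$.

Next fix $u\in\partial$. It is a fixed point with probability $p$. By \eqref{eq:pair}, it is a non-fixed point of $Q(\sigma)$ with probability $O(d^2/n)$. Suppose that $u$ is not fixed, and reveal $v=\omega(u)$ and $v'=\omega(v)$ in the representation \eqref{eq:rep}. Then $v$ is uniform on $[n]\setminus\{u\}$, and $v'$ either equals $u$ or is uniform on $[n]\setminus\{u,v\}$. So, except with probability $O(d/n)$, both $|v-u|$ and $|v-v'|$ exceed $3d$. If then $v\in Q(\sigma)$, some $z$ with $0<|z-v|\le d$ has $|\omega(z)-v'|\le2d$. Such a $z$ lies outside $\{u,v,v'\}$ and is not fixed. By \eqref{eq:cond}, this has probability $O(d^2/n)$. Summing over $u\in\partial$, we see that $Q(\sigma)$ meets $W$ with probability $O(Nd(p+d^2/n))=O(\theta^2)$.
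\end{proof}

For a fixed $\sigma$, let $\rho_\sigma$ be the density of $\alpha(\sigma^*)$ with respect to the uniform distribution on tuples of orders. Inner products and norms below are taken with respect to that uniform distribution.

\begin{lemma}\label{lem:overlap}
If $\sigma$ and $\sigma'$ have the same good word $X$, then
\[
\langle\rho_\sigma,\rho_{\sigma'}\rangle\le\prod_{T\in\cD(\sigma)}|Q(\sigma')\cap T|!.
\]
\end{lemma}

\begin{proof}
If two positions of a cluster do not form a near tie, then their letters have the same relative order after conjugation by $g$. So for $T\notin\cD(\sigma)$, the order of $\sigma^*$ on $T$ is a bijective function of $g_T$ alone. For $T\in\cD(\sigma)$, it depends only on $g_T$ and on the restriction of $g$ to $\omega(Q(\sigma))$. Thus the orders on the clusters in $\cD(\sigma)$ are a function of $(g_T)_{T\in\cD(\sigma)}$, and the other orders are uniform and independent of them. It follows that $\rho_\sigma$ depends only on the coordinates in $\cD(\sigma)$.

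Since $\rho_\sigma$ is a probability density, $\langle\rho_\sigma,\rho_{\sigma'}\rangle$ is at most the maximum of the marginal density of $\rho_{\sigma'}$ on those coordinates. Prescribe the order of $g\sigma'g^{-1}$ on each $T\in\cD(\sigma)$. For $u\in T\setminus Q(\sigma')$, the letter from position $u$ keeps its rank among the letters of $T$. So the prescribed order determines $g_T(u)$. This leaves at most $|Q(\sigma')\cap T|!$ of the $|T|!$ choices for each $g_T$, which gives the bound.
\end{proof}

Let $\mathcal{X}$ denote the data consisting of $X$ and the restriction of $\omega$ to $\partial$. It determines $W$. Given $\mathcal{X}$, the distribution of $\sigma$ is invariant under the pointwise stabilizer of $W$ in $\Gamma_X$. The next lemma says that $\mathcal{X}$ does not locate the near ties.

\begin{lemma}\label{lem:spread}
There is a number $\eta\lesssim\theta^{1/2}n^{-1/4}$ with the following property. Fix a value of $\mathcal{X}$ with $X$ good, and let $U$ be a union of clusters with $|U|\le M$. Then for every $A\subseteq U\setminus W$,
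\[
\Pr[Q(\sigma)\cap U=A\mid\mathcal{X}]\le\eta^{|A|}.
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:expose} with $a=M+4Nd\lesssim M$. This is allowed because $M/s\lesssim\theta/\sqrt n$. Fix a decomposition $A=A_1\sqcup A_2\sqcup A_3$ and consider its event $\mathcal{E}$.

If $Q(\sigma)\cap U=A$, then every point of $A$ forms a near tie with another point of $A$. We claim that there is a set $A_4\subseteq A_3$ with $|A_4|\ge|A_3|/2$, each point of which forms a near tie with a point of $A\setminus A_4$. To find it, consider the graph of near ties on $A_3$. Take all its isolated vertices. In every other component, properly two-color a spanning tree and take the larger color class.

There are at most $2^{|A_3|}$ choices of $A_4$. For each of them, reveal $\omega$ on $A\setminus A_4$, and then on $A_4$ one point at a time. Each point of $A_4$ must take one of at most $4d\ell$ known values. By Lemma~\ref{lem:expose}(b), this has conditional probability at most $8d\ell/s\le1$. Using Lemma~\ref{lem:expose}(a) and summing over the decompositions, we obtain the stated inequality with
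\[
\eta=\frac{2m}s+\sqrt{\frac{8a}s}+2\sqrt{\frac{8d\ell}s}.
\]
Finally, $m/s\lesssim\theta n^{-1/4}$ and $d\ell\lesssim M$, so $\eta\lesssim\theta^{1/2}n^{-1/4}$.
\end{proof}

\begin{proposition}\label{prop:interior}
We have $\tv\bigl((\mathcal{X},\alpha(\sigma^*)),(\mathcal{X},\alpha^\circ)\bigr)\lesssim\theta$, where $\mathcal{X}$ is computed from $\sigma$.
\end{proposition}

\begin{proof}
Given $\mathcal{X}$, the density of $\alpha(\sigma^*)$ is $\E[\rho_\sigma\mid\mathcal{X}]$. Put $f=\E[(\rho_\sigma-1)\mathbf{1}_{\cG}\mid\mathcal{X}]$. The conditional distance to the uniform distribution is at most $\frac12\|f\|_2+\Pr[\cG^c\mid\mathcal{X}]$. By Lemma~\ref{lem:G}, it suffices to show that $\|f\|_2\lesssim\theta$ when $X$ is good.

Let $\sigma'$ be a conditionally independent copy of $\sigma$ given $\mathcal{X}$. Then
\[
\|f\|_2^2=\E\bigl[(\langle\rho_\sigma,\rho_{\sigma'}\rangle-1)\mathbf{1}_{\cG}(\sigma)\mathbf{1}_{\cG}(\sigma')\bigm|\mathcal{X}\bigr].
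\]
Fix $\sigma\in\cG$, and let $U$ be the union of the clusters in $\cD(\sigma)$, so that $|U|\le M$. If $\sigma'\in\cG$, then $A=Q(\sigma')\cap U$ avoids $W$ and meets no cluster in exactly one point. If $A$ is empty, then $\langle\rho_\sigma,\rho_{\sigma'}\rangle\le1$ by Lemma~\ref{lem:overlap}. Sum over the nonempty sets $A$, using Lemmas~\ref{lem:overlap} and~\ref{lem:spread}. The expectation over $\sigma'$ is then at most
\[
\prod_{T\in\cD(\sigma)}\Bigl(1+\sum_{j\ge2}\binom{|T|}jj!\,\eta^j\Bigr)-1
\le\prod_{T\in\cD(\sigma)}\bigl(1+2|T|^2\eta^2\bigr)-1\le e^{2M\eta^2}-1,
\]
where we used $\ell\eta\le1/2$. Since $M\eta^2\lesssim\theta^2$, this is $O(\theta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The triple $(X,\beta(\sigma),\alpha(\sigma))$ has the same distribution as $(X,\beta(\sigma^*),\alpha(\sigma^*))$. We change the latter in three steps, each at a cost of $O(\theta)$ in total variation.

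First, on $\cG$ the border clusters contain no near tie and are fixed pointwise by $g$. So $\beta(\sigma^*)=\beta(\sigma)$ on $\cG$, and Lemma~\ref{lem:G} lets us pass to $(X,\beta(\sigma),\alpha(\sigma^*))$. Second, $\mathcal{X}$ determines $\beta(\sigma)$ when $X$ is good, so Proposition~\ref{prop:interior} lets us pass to $(X,\beta(\sigma),\alpha^\circ)$. Third, Lemma~\ref{lem:border} lets us pass to $(X,\beta^\circ,\alpha^\circ)$.

The same function takes the original triple to $L_w(\sigma)$ and the last triple to a copy of $L_w(Z)$. Hence $\tv(L_w(\sigma),L_w(Z))\lesssim\theta$, and Proposition~\ref{prop:Z} completes the proof.
\end{proof}

\begin{remark}\label{rem:window}
A polynomial restriction on $w$ is necessary. Take $r=1$ and $w=\lceil n^{b}\rceil$ with $1/2<b<1$. The patterns of $\pi$ in $\lfloor n/w\rfloor$ disjoint windows of length $w$ are uniform on a set of size $(w!)^{\lfloor n/w\rfloor}=n^{(b+o(1))n}$. There are at most $n^{n/2}$ fixed-point-free involutions, so for that class the distance in Theorem~\ref{thm:main} tends to $1$.
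\end{remark}

\section{Descent sets on arbitrary conjugacy classes}\label{sec:des}

We now show that adding fixed points acts on the law of the descent set by a Markov kernel. This reduces Theorem~\ref{thm:all} to classes without fixed points.

In this section, a word $y=(y_1,\ldots,y_k)$ has distinct real letters, all different from $h_0$, and $\Des(y)$ is defined using $y_0=h_0$. A \emph{labeling} of $y$ is a sequence of integers $0=f_0\le f_1\le\cdots\le f_k$ with $f_i<f_{i+1}$ for all $i\in\Des(y)$. Equivalently, letters with equal labels increase from left to right, and letters with label $0$ exceed $h_0$. Put
\[
\mathsf{F}_y=\sum_{\text{labelings }f}t_{f_1}\cdots t_{f_k}.
\]
These are Chow's fundamental quasisymmetric functions of type $B$ \cite{Chow}. The next lemma is the usual $P$-partition argument of Stanley \cite{Sta}.

\begin{lemma}\label{lem:shuffle}
For words of a given length, $\mathsf{F}_y$ depends only on $\Des(y)$, and the series for different descent sets are linearly independent. If $y$ and $z$ have no common letter, then $\mathsf{F}_y\mathsf{F}_z=\sum_v\mathsf{F}_v$, where $v$ runs over the shuffles of $y$ and $z$. Consequently, the distribution of the descent set of a uniform shuffle of several words depends only on their lengths and descent sets.
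\end{lemma}

\begin{proof}
A monomial determines the sequence $f$ and hence the set $E=\{i:f_i<f_{i+1}\}$. It occurs in $\mathsf{F}_y$ exactly when $\Des(y)\subseteq E$. This triangularity gives linear independence. Two labeled words merge into a unique labeled shuffle, obtained by sorting the letters first by label and then by size. This gives the product formula, and the last assertion follows.
\end{proof}

Let $k=n-m$, and let $\cC'$ be the class of $\Sym_{k,r}$ obtained from $\cC$ by deleting the fixed points. For each color $c$, let $u^c$ be a word of $m_c$ letters in the interior of $I_c$ that is increasing if $\varepsilon_c=1$ and decreasing if $\varepsilon_c=-1$. We identify a colored permutation with its word of heights. For $r=1$ the following factorization is contained in \cite{GR}, and signed and colored versions appear in \cite{Rei,Poi}. We give a direct proof for our conventions.

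\begin{lemma}\label{lem:fixed}
Let $\sigma'$ be uniform in $\cC'$. Then $\Des(\sigma)$ is distributed as the descent set of a uniform shuffle of $u^0,\ldots,u^{r-1}$, and $\sigma'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:shuffle}, it suffices to show that
\[
\sum_{\sigma\in\cC}\mathsf{F}_\sigma=\prod_c\mathsf{F}_{u^c}\cdot\sum_{\sigma'\in\cC'}\mathsf{F}_{\sigma'}.
\]
In a labeled colored permutation, the positions with a given label and a given color $c$ form an interval, possibly empty. Call it a \emph{segment}. The segments occur in a prescribed order, first by label and then by the location of $I_c$. On a segment, $\omega$ is increasing if $\varepsilon_c=1$ and decreasing if $\varepsilon_c=-1$. The only further condition is that label $0$ may be used only when $I_c$ lies above $h_0$.

Delete the fixed points and standardize the remaining positions and values. This gives a labeled element $\sigma'=(\omega',\kappa')$ of $\cC'$. A decreasing segment has at most one fixed point, so the labels of the deleted points of color $c$ form a labeling of $u^c$.

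We check that this map is a bijection. The label and color of a deleted point tell us the segment of $\sigma'$ into which it must be inserted. Insert it between positions $j$ and $j+1$, and hence between values $j$ and $j+1$. An increasing segment stays increasing exactly when its entries to the left are at most $j$ and its entries to the right are at least $j+1$. For a decreasing segment, left and right are exchanged. On the segment, $\omega'(i)-i$ is monotone and never zero. So exactly one gap of the segment works, namely the one that separates the two signs of $\omega'(i)-i$; this gap may be at an end. Points from different segments that enter the same gap are ordered as their segments are. Insertions do not change the relative order of the letters already present, so the reconstruction exists and is unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\Psi$ be the Markov kernel that takes the descent set of a word $z$ of length $k$ to the descent set of a uniform shuffle of $u^0,\ldots,u^{r-1}$, and $z$. It is well defined by Lemma~\ref{lem:shuffle}. By Lemma~\ref{lem:fixed}, it takes $\Des(\sigma')$ to $\Des(\sigma)$. Let $V'$ be a word of $k$ independent uniform letters. Choosing the letters of $u^c$ sufficiently near the midpoint of $I_c$ shows that $\Psi$ takes $\Des(V')$ to $\Des(Y)$. If $k=0$, we are done.

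Suppose that $k\ge n^{4/9}$. Apply Theorem~\ref{thm:main} with $w=1$ to the class $\cC'$, which has no fixed points. We get
\[
\tv(\Des(\sigma),\Des(Y))\le\tv(\Des(\sigma'),\Des(V'))\lesssim k^{-1/4}\log^2k\le n^{-1/9}\log^2n.
\]

Suppose that $0<k<n^{4/9}$. To compute $\Psi(D)$, we may use any word $z$ with descent set $D$. Choose all its letters above $1$ if $0\notin D$, and all its letters below $0$ if $0\in D$. Unless two letters of $z$ are adjacent in the shuffle, the resulting descent set depends on $D$ only through the event $0\in D$. An adjacency has probability at most $k^2/n\le n^{-1/9}$. The event $0\in D$ has the same probability for $\sigma'$ and $V'$, because in both cases the color of the first letter is uniform. This proves the bound.
\end{proof}

\section{The threshold for detecting a conjugacy class}\label{sec:threshold}

The two directions of Theorem~\ref{thm:threshold} are proved separately.

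\begin{proposition}\label{prop:suff}
If $x_n\to0$, then $\tv(\Des(Y),\Des(V))\to0$.
\end{proposition}

\begin{proof}
We may assume that $m\ge1$. Note that $p=o(n^{-1/6})$. Call the letters of $u^0,\ldots,u^{r-1}$ \emph{marks}. By Lemma~\ref{lem:shuffle}, we may move the marks without changing the law of $\Des(Y)$, as long as each $u^c$ keeps its order and its side of $h_0$. Move them closer to $h_0$ than any unmarked letter, keeping the colors in disjoint intervals in their original order. We still call the resulting word $Y$.

Let $Y'$ be obtained from $Y$ by recoloring the marks independently, using color $c$ with probability $m_c/m$. Marks of color $c$ are still ordered by position in the direction $\varepsilon_c$. Unless the first letter is a mark, which has probability $p$, the descent set depends only on the colors of those marks that are adjacent to another mark. The expected number of such marks is at most $2np^2$. By \cite[Theorem 4]{DF}, making $j$ draws with or without replacement from an urn of $m$ balls in $r$ colors gives distributions at distance $O(rj/m)$. Hence $\tv(\Des(Y),\Des(Y'))\lesssim p$.

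Let $J\subseteq[0,1]$ be an interval of length $1/2$ with $h_0$ as an endpoint. Let $Y''$ be obtained from $Y$ by placing all marks just inside $J$ at $h_0$, in uniformly random order. The relative order of $Y''$ is a uniform permutation, independent of its set of letters. The number of its letters below $h_0$ differs from $h_0n$ by $O(m+\sqrt n)$ in mean. So, except with probability $O(p+n^{-1/2})$, we have $0\in\Des(Y'')$ exactly when the rank of the first letter is at most $h_0n$. The same is true of $V$. Thus $\tv(\Des(Y''),\Des(V))\to0$.

It remains to compare $Y'$ with $Y''$. Call a position \emph{active} if its letter is a mark or lies in $J$, and call a maximal interval of active positions a \emph{run}. Any $t$ given positions are all active with probability at most $(p+1/2)^t$. So $\E\sum_T|T|^6=O(n)$, where $T$ ranges over the runs. Also, with probability tending to $1$, all runs have length $O(\log n)$ and at least $n/3$ positions are active.

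Condition on a set of active positions with these two properties, and on the letters at the other positions. Unless the first letter is a mark, the descent set of either word is the same function of its orders on the runs. For $Y''$, these orders are independent and uniform. The marks occupy a uniform $m$-subset of the active positions, so any $j$ given positions are all marks with probability at most $(3p)^j$.

Let $j_T$ be the number of marks in the run $T$. Given these numbers, the orders of $Y'$ on the runs are independent. Within a run, the marks take the $j_T$ lowest ranks or the $j_T$ highest ranks, according to the choice of $J$. Their positions and the order of the other letters are uniform. Two marks are in increasing order with probability $(1+\Delta/m^2)/2$. So the density of the order on $T$ differs from $1$ by at most $b(j_T)$, where
\[
b(0)=b(1)=0,\qquad b(2)=|\Delta|/m^2,\qquad b(j)=j!\quad(j\ge3).
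\]
Let $(j'_T)$ be an independent copy of $(j_T)$. The squared $L^2$ norm of the joint density of the orders is at most
\[
\E\prod_T\bigl(1+b(j_T)b(j'_T)\bigr)=\sum_{\mathcal{T}}\Bigl(\E\prod_{T\in\mathcal{T}}b(j_T)\Bigr)^2\le\prod_T(1+b_T^2).
\]
Here $\mathcal{T}$ ranges over all families of runs, and
\[
b_T=\sum_{j\ge2}\binom{|T|}j(3p)^jb(j)\lesssim|T|^3\left(\frac{|\Delta|}{n^2}+p^3\right)=\frac{|T|^3x_n}{\sqrt n},
\]
since $3p|T|\le1/2$ for large $n$. Hence $\sum_Tb_T^2\to0$ in probability. The conditional total variation distance is at most $\frac12(\exp(\sum_Tb_T^2)-1)^{1/2}$, so it also tends to $0$ in probability. Since it is bounded by $1$, its mean tends to $0$.
\end{proof}

\begin{proposition}\label{prop:nec}
Let $f_2$ be the number of descents in $[n-1]$, and let $f_3$ be the number of $i\in[n-2]$ for which $(H_i,H_{i+1},H_{i+2})$ is monotone. Then
\[
\E f_2(\sigma)-\E f_2(\pi)=-\frac{\Delta}{2n}+O(1),\qquad
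\E f_3(\sigma)-\E f_3(\pi)=\frac{2}{3n^2}\sum_cm_c^3+O(1).
\]
Both statistics have variance $O(n)$ on the class and on the group.
\end{proposition}

\begin{proof}
The variance bounds follow from Lemma~\ref{lem:conc} and from the independence of the letters of $V$. Let $J$ be an interval of $t\in\{2,3\}$ positions. By \eqref{eq:one}, except with probability $O(1/n)$, no non-fixed point of $J$ is mapped into $J$. This event is invariant under conjugation by permutations of $J$. On it, such a conjugation permutes the letters of $J$ and preserves all comparisons between them, except those between fixed points of the same color.

Average over these conjugations. If no two positions of $J$ are fixed points of the same color, then the pattern on $J$ is uniform. If all $t$ positions are fixed points of color $c$, which has probability $(m_c/n)^t+O(1/n)$, then the pattern is monotone in the direction $\varepsilon_c$. In the remaining case, $t=3$ and exactly two positions are fixed points of the same color. The third letter lies above both or below both. So the pattern is monotone with probability $1/3$, just as a uniform pattern is. Summing over $J$ gives both formulas.
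\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
If $x_n\to0$, combine Theorem~\ref{thm:all} and Proposition~\ref{prop:suff}.

For the converse, suppose that a function $f$ has variance at most $v$ under each of two distributions $\mu$ and $\nu$, and that its means differ by $t\ge0$. Center $f$ at the average of the two means. The Cauchy--Schwarz inequality gives
\[
t^2\le\Bigl(\sum f^2(\mu+\nu)\Bigr)\Bigl(\sum|\mu-\nu|\Bigr)\le(4v+t^2)\,\tv(\mu,\nu).
\]
Both $f_2$ and $f_3$ are functions of the descent set, and $\sum_cm_c^3\ge m^3/r^2$. By Proposition~\ref{prop:nec}, one of them has $v=O(n)$ and $t\ge c_1x_n\sqrt n-O(1)$, where $c_1>0$ depends only on $r$. Hence the distance stays away from $0$ along any subsequence on which $x_n$ does, and it tends to $1$ if $x_n\to\infty$.

For $r=1$ we have $|\Delta|=m^2$, so $x_n\to0$ is equivalent to $m=o(n^{3/4})$. This condition is necessary for the statement about $L_w$, because $L_w$ determines $\Des$. It is sufficient by Theorem~\ref{thm:main}.
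\end{proof}

\section{Conclusion}\label{sec:conclusion}

Exact agreement of moments, as in \cite{Ful,CLLSY}, is obtained by excluding all short cycles. We have shown that asymptotic agreement of the entire local order requires only a bound on the fixed points. The criterion in Theorem~\ref{thm:threshold} is exact, but we do not claim that the error terms in Theorems~\ref{thm:main} and~\ref{thm:all} are optimal. In particular, Theorem~\ref{thm:main} and Remark~\ref{rem:window} leave a gap between the window lengths $n^{1/8}$ and $n^{1/2}$.

\begin{problem}
For each $j\ge2$, find the window length at which a class whose cycles all have length $j$ becomes distinguishable from the group.
\end{problem}

Theorem~\ref{thm:all} relies on shuffles, and so it is specific to descent sets.

\begin{problem}
Fix $w\ge2$. If two classes have equally many cycles of lengths $1$ and $2$ in each color, must the distance between their laws of $L_w$ tend to $0$?
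\end{problem}

\begin{problem}
For $r=1$ and $m\sim cn^{3/4}$, find the limit of $\tv(\Des(\sigma),\Des(\pi))$ as a function of $c$.
\end{problem}

\end{document}
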